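\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vo}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\newtheorem{prop}{Proposition}

\begin{document}
\title{A direct proof of the density theorem for torus layer spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A torus layer spherical code is obtained by choosing well separated flat tori in the unit sphere $S^{2L-1}$ and placing a codebook on each of them. Torezzan, Costa and Vaishampayan found, by a formal computation, that as the minimum distance tends to zero the density of these codes is bounded by, and approaches, the density of the product of the densest lattices in dimensions $L$ and $L-1$. An elementary and complete proof is given here. The tori whose radii lie in a small cap form a tube that is nearly the product of a ball and a box, and the same two products bound both the volume of the tube and the number of codewords it can hold. The argument also gives the exact limit when no lattice structure is imposed.
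\end{abstract}

\section{Introduction}

Finite subsets of a sphere serve as equal-energy signal sets for the Gaussian channel and as codebooks for vector quantization. A basic measure of their quality is the fraction of the sphere covered by disjoint equal caps centered at the codewords. For small minimum distance this is a question about Euclidean packings \cite{CS}, and the wrapped codes of Hamkins and Zeger \cite{HZ} reach the Euclidean density in the limit. The torus layer spherical codes (TLSC) of Torezzan, Costa and Vaishampayan \cite{TCV} give up some density in exchange for easy storage and decoding. Their density theorem \cite[Proposition~5]{TCV} measures the loss: in $\R^{2L}$ the density is bounded by, and approaches, that of $\Lambda_L\times\Lambda_{L-1}$, where $\Lambda_n$ is a densest lattice in $\R^n$.

The derivation in \cite{TCV} estimates each layer by means of the results of Siqueira and Costa on commutative group codes \cite{SC}. It takes the radii of the tori from an asymptotically dense spherical code, and replaces the sum over the radii by an integral with equal weights. To complete it, one must show that the layer estimate is uniform, control the nearly degenerate tori, and justify the equal weights. For best packings the last point follows from a theorem of Borodachov, Hardin and Saff \cite{BHS}, proved through Riesz energies. Later work \cite{MCS} quotes the density theorem, and we know of no other proof.

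In this paper we prove the theorem without any of these results. We compare a thin tube of tori with a Euclidean product. Its volume and the number of codewords it can hold then obey the same bounds, so there is no weighted sum to evaluate. One covering of the sphere by such tubes gives both the upper bound and the construction. The only outside result in the proof is Vitali's covering theorem. The principle that packing problems on a manifold are locally Euclidean is classical; see \cite{HZ} and \cite[Sec.~2]{Gromov}. Our step is to apply it to the radii and the layers at once.

Sec.~\ref{sec:codes} defines the codes and makes explicit the hypotheses that are implicit in \cite{TCV}. Sec.~\ref{sec:count} contains the local comparison, and Sec.~\ref{sec:density} the density theorem. Sec.~\ref{sec:scope} shows that the bound has to be read asymptotically, explains why the lattice hypotheses are present, and shows that the limit is reached with a group code in every layer.

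\section{Spherical Codes on Flat Tori}
\label{sec:codes}

Fix $L\ge2$, identify $\R^{2L}$ with $\C^L$, and let $S_+$ be the set of points of $S^{L-1}$ with nonnegative coordinates. The sphere $S^{2L-1}$ is the disjoint union of the tori
\[
T_c=\{z\in\C^L:\ |z_i|=c_i,\ 1\le i\le L\},\qquad c\in S_+ .
\]
We call $c$ the \emph{radius} of $T_c$. If all $c_i>0$, the map
\[
\Phi_c(u)=\bigl(c_1e^{\mathrm{i}u_1/c_1},\dots,c_Le^{\mathrm{i}u_L/c_L}\bigr),\qquad u\in\R^L,
\]
does not increase distances, and sends the box $\PP_c=\prod_i[0,2\pi c_i)$ bijectively onto $T_c$. The remaining, degenerate, tori have total volume zero.

A set is \emph{$d$-separated} if any two of its points are at Euclidean distance at least $d$. A $TLSC(2L,d)$ consists of a $d$-separated set of radii $C\subset S_+$ and a $d$-separated \emph{layer} $Y_c\subset T_c$ for each $c\in C$. The union of the layers is $d$-separated, because $|z_i-w_i|\ge\bigl||z_i|-|w_i|\bigr|$.

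We consider families of codes indexed by $d$. Limits are taken as $d\to0$ unless stated otherwise, and $f\simeq g$ means $f/g\to1$. The density $\Delta$ of a code is the fraction of $S^{2L-1}$ covered by the disjoint open caps of angular radius $\arcsin(d/2)$ around its codewords. If $\Vo_n$ is the volume of the unit ball of $\R^n$, then $M$ codewords contribute to $\Delta$ the amount
\begin{equation}
\label{eq:density}
(1+o(1))\,\frac{\Vo_{2L-1}\,(d/2)^{2L-1}M}{\vol(S^{2L-1})}.
\end{equation}

\subsection{Lattice and unrestricted codes}

A periodic subset of $\R^n$ with minimum distance $d$ and $\rho$ points per unit volume has center density $\rho\,(d/2)^n$. Let $\delta_n$ be the supremum of these numbers, which is the usual sphere packing constant. Let $\delta_n^*$ be the maximum over lattices, attained by $\Lambda_n$. With both factors scaled to the same minimum distance,
\[
\Delta_{\Lambda_L\times\Lambda_{L-1}}=\Vo_{2L-1}\,\delta_L^*\,\delta_{L-1}^* .
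\]

The computation in \cite{TCV} uses lattice densities for both the layers and the radii. The corresponding restrictions on a family of codes are these.

\begin{itemize}
\item[(A)] Whenever $\min_i c_i\ge d$, the layer $Y_c$ lies in $\Phi_c(\PP_c\cap(\Gamma+t))$ for some $d$-separated lattice $\Gamma\subset\R^L$ and some $t\in\R^L$, which may depend on $c$ and $d$.
\item[(B)] For every closed cap $U\subset S_+$,
\[
\limsup\,(d/2)^{L-1}|C\cap U|\le\delta_{L-1}^*\vol(U).
\]
\end{itemize}

We treat at once the four problems in which both, one or neither of these is imposed, and call a family \emph{admissible} if it obeys what is imposed. Put
\[
\alpha=\begin{cases}\delta_L^*&\text{under (A)},\\ \delta_L&\text{otherwise},\end{cases}
\qquad
\beta=\begin{cases}\delta_{L-1}^*&\text{under (B)},\\ \delta_{L-1}&\text{otherwise}.\end{cases}
\]
Let $m(c,d)$ be the largest size of an admissible layer on $T_c$, and call a layer of that size \emph{full}. The radii are \emph{evenly spread} if $(d/2)^{L-1}|C\cap U|\to\beta\vol(U)$ for every closed cap $U\subset S_+$. This is the meaning of the equal weights in \cite{TCV}.

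\section{Counting in Boxes and Tubes}
\label{sec:count}

Let $N(A,d)$ be the largest size of a $d$-separated subset of $A$. For $A\subset\R^n$, let $N^*(A,d)$ be the largest number of points of $A$ in a translate of a $d$-separated lattice. The first proposition is classical and little more than the definition of $\delta_n$ and $\delta_n^*$. We include the proof for completeness.

\begin{prop}
\label{prop:flat}
If $A\subset\R^n$ is a box or a ball, then
\begin{align*}
(d/2)^nN(A,d)&\to\delta_n\vol(A),\\
(d/2)^nN^*(A,d)&\to\delta_n^*\vol(A).
\end{align*}
\end{prop}

\begin{IEEEproof}
The translates of a periodic set with minimum distance $d$ and center density $\delta$ have on average $\delta\,(2/d)^n\vol(A)$ points in $A$. This gives both lower bounds.

A $d$-separated subset of a box with sides $\ell_i$ stays $d$-separated when repeated with periods $\ell_i+d$. Hence $(d/2)^nN(A,d)\le\delta_n\prod_i(\ell_i+d)$. For a ball, cover it by finitely many boxes of nearly the same total volume.

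For $N^*$ we use the greedy enlargement of Rogers \cite{Rogers}, in its index-two form \cite{Micc}. A $d$-separated lattice has covolume at least $(d/2)^n/\delta_n^*$, and passing to a larger lattice at least halves the covolume. So it lies in a maximal $d$-separated lattice $\Gamma$. Every $x\in\frac12\Gamma$ is within $d$ of $\Gamma$, since otherwise $\Gamma\cup(x+\Gamma)$ would be a larger one. The covering radius $R$ of $\Gamma$ thus satisfies $R\le R/2+d$. The Voronoi cells of the points of $A\cap(\Gamma+t)$ therefore lie within $2d$ of $A$, and comparing volumes gives the upper bound.
\end{IEEEproof}

Now fix $1<\lambda\le2$. Let $U$ be a closed cap of $S^{L-1}$ with angular radius $r>0$, whose center $a$ has positive coordinates. Call $U$ \emph{small} if $\cos r\ge1/\lambda$ and $a_i/\lambda\le c_i\le\lambda a_i$ for all $c\in U$ and all $i$. This holds once $r$ is small enough, and it implies
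\begin{equation}
\label{eq:boxes}
\lambda^{-1}\PP_a\subset\PP_c\subset\lambda\PP_a,\qquad c\in U.
\end{equation}
The orthogonal projection of $U$ onto $a^\perp$ is an $(L-1)$-dimensional ball $D$. The \emph{tube} over $U$ is $W=\bigcup_{c\in U}T_c$.

The next proposition says that the tube behaves like a set lying between $D\times\lambda^{-3}\PP_a$ and $\lambda D\times\lambda\PP_a$. In it, $N'$ stands for $N^*$ under (A) and for $N$ otherwise.

\begin{prop}
\label{prop:tube}
Let $U$ be small. For all sufficiently small $d$ and all $c\in U$,
\begin{gather}
N(D,d)\le N(U,d)\le N(\lambda D,d),\label{eq:radii}\\
N'(\lambda^{-3}\PP_a,d)\le m(c,d)\le N'(\lambda\PP_a,d).\label{eq:layers}
\end{gather}
Moreover $\vol(D)\le\vol(U)\le\vol(\lambda D)$, and
\begin{equation}
\label{eq:volume}
\vol(D\times\lambda^{-3}\PP_a)\le\vol(W)\le\vol(\lambda D\times\lambda\PP_a).
\end{equation}
\end{prop}

\begin{IEEEproof}
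The cap is the graph over $D$ of $\sqrt{1-\|y\|^2}$, whose slope is at most $\tan r$. So the lift $D\to U$ multiplies each distance by a factor between $1$ and $1/\cos r\le\lambda$. This gives (\ref{eq:radii}) and the bounds on $\vol(U)$.

In the coordinates $z_i=c_ie^{\mathrm{i}\theta_i}$ the squared line element is $\|\mathrm{d}c\|^2+\sum_ic_i^2\,\mathrm{d}\theta_i^2$. Hence $\vol(W)=\int_U\vol(\PP_c)\,\mathrm{d}c$, and (\ref{eq:volume}) follows from (\ref{eq:boxes}).

The preimage of a layer in $\PP_c\subset\lambda\PP_a$ is $d$-separated. Under (A) it also lies in a translate of a $d$-separated lattice, once $d\le\min_ia_i/\lambda$. This gives the upper bound in (\ref{eq:layers}).

For the lower bound, choose $\eta>0$ such that
\[
2\sin(\varphi/2)\ge\min\{\varphi/\lambda,\eta\},\qquad 0\le\varphi\le2\pi/\lambda .
\]
This is possible because the left side is asymptotic to $\varphi$ at $0$ and positive on the rest of the interval. Suppose that $|u_i-v_i|\le2\pi c_i/\lambda$ for all $i$. Then the $i$th coordinates of $\Phi_c(u)$ and $\Phi_c(v)$ are at distance at least $\min\{|u_i-v_i|/\lambda,\eta c_i\}$. For $d\le\eta\min_ia_i/\lambda$ it follows that
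\begin{equation}
\label{eq:chord}
\|\Phi_c(u)-\Phi_c(v)\|\ge\min\{\|u-v\|/\lambda,\ d\}.
\end{equation}
So $\Phi_c$ sends each $\lambda d$-separated subset of $\lambda^{-2}\PP_a\subset\lambda^{-1}\PP_c$ to a layer. Thus $m(c,d)\ge N'(\lambda^{-2}\PP_a,\lambda d)=N'(\lambda^{-3}\PP_a,d)$.
\end{IEEEproof}

\section{Density of TLSC}
\label{sec:density}

We use Vitali's covering theorem in the following form \cite[Theorem~2.8]{Mattila}. Let $\mu$ be a finite Borel measure on $\R^L$, and let each point of a set $E$ be the center of arbitrarily small closed balls of a given family. Then countably many disjoint balls of the family cover $\mu$-almost all of $E$.

Put $\Delta_\infty=\Vo_{2L-1}\,\alpha\beta$. Under (A) and (B) this is $\Delta_{\Lambda_L\times\Lambda_{L-1}}$, and the next proposition is the density theorem of \cite{TCV}.

\begin{prop}
\label{prop:main}
For every $L\ge2$ the following hold.
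\begin{itemize}
\item[(a)] Every admissible family of codes $TLSC(2L,d)$ has $\limsup\Delta\le\Delta_\infty$.
\item[(b)] If its radii are evenly spread and its layers are full, then $\Delta\to\Delta_\infty$.
\item[(c)] There is an admissible family with $\Delta\to\Delta_\infty$.
\end{itemize}
\end{prop}

\begin{IEEEproof}
Fix $1<\lambda\le2$. Apply Vitali's theorem to the radii with positive coordinates, measuring a set of radii by the volume of the union of its tori. We obtain disjoint small caps $U_1,\dots,U_k$ whose tubes $W_j$ fill at least the fraction $1/\lambda$ of $S^{2L-1}$. Let $a^j$ and $D_j$ be the center and the projection of $U_j$, and let $M_j$ be the number of codewords in $W_j$. The two products in (\ref{eq:volume}) have volume ratio $\kappa=\lambda^{5L-1}$, so each has the volume of the tube up to a factor $\kappa$.

(a) By (B), or else by (\ref{eq:radii}) and Proposition~\ref{prop:flat},
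\[
\limsup\,(d/2)^{L-1}|C\cap U_j|\le\beta\vol(\lambda D_j).
\]
Multiplying by the upper bound in (\ref{eq:layers}) and using Proposition~\ref{prop:flat}, we get
\begin{align*}
\limsup\,(d/2)^{2L-1}M_j&\le\alpha\beta\vol(\lambda D_j\times\lambda\PP_{a^j})\\
&\le\kappa\,\alpha\beta\vol(W_j).
\end{align*}
By (\ref{eq:density}), the codewords in the tubes contribute at most $\kappa\Delta_\infty+o(1)$ to $\Delta$. The caps around the other codewords lie within $d$ of the complement of the tubes. As the tubes have boundaries of volume zero, these caps contribute at most $1-1/\lambda+o(1)$. Letting $d\to0$ and then $\lambda\to1$ proves (a).

(b) Evenly spread radii satisfy, for every $j$,
\begin{equation}
\label{eq:enough}
\liminf\,(d/2)^{L-1}|C\cap U_j|\ge\beta\vol(D_j).
\end{equation}
With full layers, the lower bound in (\ref{eq:layers}) then gives
\begin{align*}
\liminf\,(d/2)^{2L-1}M_j&\ge\alpha\beta\vol(D_j\times\lambda^{-3}\PP_{a^j})\\
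&\ge\kappa^{-1}\alpha\beta\vol(W_j).
\end{align*}
Summing over $j$, we obtain
\begin{equation}
\label{eq:lower}
\liminf\Delta\ge\Delta_\infty/(\lambda\kappa).
\end{equation}
Let $\lambda\to1$ and use (a).

(c) If (B) is not imposed, take a largest $d$-separated set in each $D_j$. Under (B), scale $\Lambda_{L-1}$ to minimum distance $d$ and take the points whose Voronoi cells lie in $D_j$. These cells have volume $(d/2)^{L-1}/\beta$ and diameter $O(d)$. In both cases the number of points is $\simeq\beta\,(2/d)^{L-1}\vol(D_j)$.

Lift the points to $U_j$. Once $d$ is less than the distances between the caps, the lifts form a $d$-separated set of radii. It satisfies (\ref{eq:enough}), so full layers give (\ref{eq:lower}).

To get a single family, choose $d_s\downarrow0$ such that, for $d\le d_s$, this construction with $\lambda=1+1/s$ is valid and has $\Delta\ge\Delta_\infty/(\lambda\kappa)-1/s$. Use it for $d_{s+1}<d\le d_s$. Under (B) this family is admissible, because the lifted cells do not overlap, have volume at least $(d/2)^{L-1}/\beta$, and have diameter $O(d)$ uniformly in $s$. By (a), its density tends to $\Delta_\infty$.
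\end{IEEEproof}

\section{Scope of the Bound and Group Structure}
\label{sec:scope}

Nothing in this section is needed for Proposition~\ref{prop:main}.

\subsection{An example: $TLSC(4,\sqrt2)$}

The bound in \cite{TCV} is derived for $d\to0$, and it does not hold for every fixed $d$. Take the radii $(1,0)$ and $(0,1)$, and place the vertices of a square on each of the two circles. This is a $TLSC(4,\sqrt2)$ with eight codewords. A cap of angular radius $\pi/4$ in $S^3$ has volume $\pi(\pi/2-1)$, and $\vol(S^3)=2\pi^2$. Hence
\[
\Delta=2-\frac4\pi\approx0.727,\qquad
\Delta_{\Lambda_2\times\Lambda_1}=\frac{\pi}{3\sqrt3}\approx0.605 .
\]

\subsection{The lattice restrictions}

With no restriction imposed, Proposition~\ref{prop:main} shows that the best TLSC have limiting density exactly $\Vo_{2L-1}\delta_L\delta_{L-1}$. Therefore $\Delta_{\Lambda_L\times\Lambda_{L-1}}$ is an asymptotic bound for \emph{all} TLSC if and only if $\delta_L=\delta_L^*$ and $\delta_{L-1}=\delta_{L-1}^*$. Lattices are optimal in dimensions $1$, $2$ and $3$ \cite{CS,Hales}, so in $\R^4$ and $\R^6$ the lattice statement needs no restriction. Dropping (A) and (B) for every $L$ would amount to proving that lattices are optimal in every dimension. This is not expected to be true: the best packing known in $\R^{10}$ is not a lattice \cite{CS}.

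\subsection{Piecewise commutative group codes}

Suppose that a layer is an orbit of a finite group of rotations $z_i\mapsto e^{\mathrm{i}\theta_i}z_i$, as in the group codes of \cite{TCV,SC}. Its preimage under $\Phi_c$ is a translate of a lattice. Two points of this preimage either have distinct images or differ by a period, whose length is at least $2\pi\min_ic_i$. So such layers satisfy (A).

Conversely, such layers are enough to reach the limit. We use a rounding device of Strapasson \cite[Corollary~1]{Strap}.

\begin{prop}
Under (A), the family in Proposition~\ref{prop:main}(c) can be chosen with a commutative group code in every layer.
\end{prop}

\begin{IEEEproof}
Let $c$ lie in a small cap with center $a$; all estimates below are uniform on this cap. Let the columns of $B$ generate $\Lambda_L$, scaled to minimum distance $\lambda^2d$, and put $G=\operatorname{diag}(2\pi c_1,\dots,2\pi c_L)$. Round the entries of $B^{-1}G$ to obtain an integer matrix $Q$. Then $BQ=G+O(d)$, so for small $d$ the matrix $Q$ is invertible and
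\[
GQ^{-1}=(I+O(d))\,B .
\]
The lattice $\Gamma=GQ^{-1}\Z^L$ is therefore $\lambda d$-separated for small $d$. It contains $G\Z^L$, so $\Phi_c(\Gamma)$ is an orbit of the commutative group $\Gamma/G\Z^L$.

Any two points of this orbit have preimages $u,v\in\Gamma$ with $|u_i-v_i|\le\pi c_i$ for all $i$. By (\ref{eq:chord}) the orbit is $d$-separated. Its size is
\[
|\det Q|\simeq\delta_L^*\,(2/d)^L\vol(\lambda^{-2}\PP_c),
\]
and $\lambda^{-2}\PP_c\supset\lambda^{-3}\PP_a$. These orbits can therefore replace the full layers in the proof of (\ref{eq:lower}), and hence of (c).
\end{IEEEproof}

\section{Conclusion}

The limiting density of torus layer spherical codes is a product because a thin tube of tori is nearly a product. In such a tube the radii and the layers are counted in a ball and a box of dimensions $L-1$ and $L$, whose volumes multiply to nearly the volume of the tube. Filling the sphere with tubes gives the asymptotic bound $\Delta_{\Lambda_L\times\Lambda_{L-1}}$ for lattice-based codes, together with codes that attain it in the limit. The same proof gives the limit $\Vo_{2L-1}\delta_L\delta_{L-1}$ for unrestricted codes.

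\end{document}
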